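\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Singularities of higher secant varieties]{On singularities of higher secant varieties of Veronese embeddings in dimension at least three}
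\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the singular locus of $\sigma_k(v_d(\PP^n))$ for $n\ge3$ and $k\le(3d+1)/2$. We determine it when $n=3$, and for every $n$ when $k\le5$: outside $\sigma_{k-1}$, it comes from lines, conics and plane cubics. In the remaining cases the same description holds away from a locus defined by finite schemes of embedding dimension at least four. The range contains wild forms, and away from that locus those of border rank $k$ are smooth points.
\end{abstract}

\keywords{singularity, secant variety, Veronese embedding, wild form}
\subjclass[2020]{14N07, 14B05, 14C05, 15A69}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n+1$, and let $X=v_d(\PP^n)\subset\PP S^dV$ be the Veronese variety. Its \emph{$k$-th secant variety} $\sigma_k=\sigma_k(X)$ is the closure of the set of sums of $k$ powers of linear forms. The points of $\sigma_k\setminus\sigma_{k-1}$ are the forms of \emph{border rank} $k$. Whenever $\sigma_k\ne\PP S^dV$, one has
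\begin{equation}\label{trivial}
\sigma_{k-1}\subseteq\Sing(\sigma_k)
\end{equation}
(see \cite[Corollary 1.8]{Ad}). We are concerned with the second half of \cite[Problem 1.1]{Han}.

\begin{Problem}\label{problem}
Describe the singular points of $\sigma_k(v_d(\PP^n))$ which do not lie on $\sigma_{k-1}$.
\end{Problem}

There are none if $n=1$, $d=2$ or $k=2$ (see \cite{IK,Kan}). Han \cite[Theorem 2.1]{Han} solved the case $k=3$: such points exist only for $d=4$ and $n\ge3$, and they are the binary quartics of border rank three. Furukawa and Han \cite{FH} decided, for all $k$, whether a general point of $\sigma_k(v_d(\PP^m))$ is singular on $\sigma_k(v_d(\PP^n))$. They also treated $\sigma_4$ for $d=3$, and for every $d$ at forms with four essential variables. For $k\le(d+1)/2$, Choi, Lacini, Park and Sheridan \cite[Theorem D, Corollary E]{CLPS} related the problem to the singularities of the Hilbert scheme of points (see also \cite{BK}). In that range \eqref{trivial} is an equality exactly when $n\le3$ or $k\le5$.

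In this paper we take $n\ge3$ and go up to $k\le(3d+1)/2$, about three times as far. Two phenomena appear on the way. From $k=(d+2)/2$ on, a form can have several decompositions, which produces singular points like those in Han's theorem. From $k=d+2$ on, $\sigma_k$ can contain \emph{wild} forms, which lie in the span of no smoothable scheme of length equal to their border rank (see \cite{BB,HMV}). The Hilbert scheme does not parametrize these points. We find their shape and then bound the tangent space at each of them.

The result is Theorem \ref{main}. It answers Problem \ref{problem} for $n=3$ in the whole range, and for $k=4,5$ with arbitrary $d\ge3$ and $n\ge3$ (see Figure \ref{table}). We also settle $k=6$ for $d\ge4$, $n\ge3$. For $n\ge4$ and $k\ge7$ the answer is complete only outside the locus $\cH$ defined below. For even $d$, the description fails at the next value of $k$ (Remark \ref{sharp}).

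\section{Singularities of the $k$-th secant of $v_d(\PP^n)$}

Let $T=S^\bullet V^\vee=\CC[y_0,\dots,y_n]$. We regard a form $f\in S^dV$ as a linear functional on $T_d$, and we use the same symbol for a subset of $\PP S^dV$ and its affine cone. Dimensions of secant varieties and their tangent spaces refer to the cones. The \defi{span} of a subscheme $Z\subset\PP^n$ is
\[\langle Z\rangle=H^0(\cI_Z(d))^\perp\subset S^dV,\]
and $Z$ is \defi{apolar} to $f$ if $f\in\langle Z\rangle$. We write $\ell(\cdot)$ for length.

A finite scheme $Z\subset\PP^n$ is \defi{good} if it is Gorenstein and all its tangent spaces have dimension at most $3$. It is \defi{special} if there is a plane curve $C$ of degree $b\in\{1,2,3\}$, possibly reducible or non-reduced, such that
\begin{equation}\label{special}
2\,\ell(Z\cap C)\ge b(d+3-b).
\end{equation}
Thus $Z$ has length at least $(d+2)/2$ on a line, $d+1$ on a conic, or $3d/2$ on a plane cubic. For fixed $k$ we define two loci.
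\begin{itemize}
\item $\cD=\cD_1\cup\cD_2\cup\cD_3$, where $\cD_b$ is the union of the spans of the good schemes of length $k$ satisfying \eqref{special} for a plane curve of degree $b$.
\item $\cH$ is the closure of the union of the spans of the Gorenstein schemes of length at most $k$ which are not good.
\end{itemize}
A Gorenstein scheme which is not good has length at least $6$. So $\cH$ is empty if $n=3$ or $k\le5$.

\begin{Thm}[Singularity of $\sigma_k(v_d(\PP^n))$]\label{main}
Let $n\ge3$, $d\ge3$ and $2\le k\le(3d+1)/2$, with $(k,d,n)\ne(4,3,3),(5,3,3)$. Then
\[\sigma_{k-1}\cup\cD\ \subseteq\ \Sing(\sigma_k)\ \subseteq\ \sigma_{k-1}\cup\cD\cup\cH.\]
In particular, if $n=3$ or $k\le5$, then $\Sing(\sigma_k)=\sigma_{k-1}\cup\cD$ as a set.
\end{Thm}

The two excluded cases are known: $\sigma_4(v_3(\PP^3))$ is singular exactly along $\sigma_3$ by \cite{FH}, and $\sigma_5(v_3(\PP^3))$ is the whole space. Unless stated otherwise, $(k,d,n)$ is as in the theorem.

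In Figure \ref{table}, $\Lambda_b$ is the union of the spans of the plane curves of degree $b$, so $\Lambda_1$ consists of the binary forms. We write $J(\cdot,\cdot)$ for the join.

\begin{figure}[!htb]
\[
\begin{array}{|l|c|c|}
\hline
\mathbf{(k,d,n)}&\textbf{Singular locus of }\sigma_k&\textbf{Reference}\\ \hline
(3,4,\ge3)&\sigma_2\cup\Lambda_1&\text{\cite{Han}}\\ \hline
(4,3,\ge4)&\sigma_3\cup\Lambda_2&\text{\cite{FH}}\\ \hline
(4,4,\ge3),\ (5,6,\ge3)&\sigma_{k-1}\cup J(\Lambda_1,X)&\text{Coro. \ref{small}}\\ \hline
(4,6,\ge3),\ (5,8,\ge3)&\sigma_{k-1}\cup\Lambda_1&\text{Coro. \ref{small}}\\ \hline
(5,3,\ge4)&\sigma_4\cup J(\Lambda_2,X)&\text{Coro. \ref{small}}\\ \hline
(5,4,\ge3)&\sigma_4\cup\cD_1\cup\Lambda_2&\text{Coro. \ref{small}}\\ \hline
(6,\ge4,\ge3)&\sigma_5\cup\cD\cup\cH&\text{Coro. \ref{six}}\\ \hline
(k,\ge4,3),\ 2k\le3d+1&\sigma_{k-1}\cup\cD&\text{Thm. \ref{main}}\\ \hline
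\end{array}
\]
\caption{Singular loci for $n\ge3$.}\label{table}
\end{figure}

\subsection{Preliminaries}

A \defi{weight} of degree $d$ on a finite scheme $Z$ is a linear functional $\omega$ on $H^0(\cO_Z(d))$. Its restriction to $T_d$ is a form $\tau(\omega)$, and these forms fill $\langle Z\rangle$. In an affine chart $\Spec A$ containing $Z$, we identify $T_d$ with the polynomials of degree at most $d$, and $\omega$ with a functional on $A$. Such functionals form an $A$-module by $(a\omega)(b)=\omega(ab)$.

The annihilator of $\omega$ defines a Gorenstein subscheme $W\subset Z$. We call $W$ the \defi{scheme} of $\omega$ and $\ell(W)$ the \defi{length} of $\omega$. If $W=Z$, then $\omega$ is \defi{non-degenerate}. A \defi{relation} is a nonzero weight $\rho$ with $\tau(\rho)=0$. If $\rho$ is a relation with scheme $W$ and $y$ is a linear form, then $y\rho$ is zero or a relation of degree $d-1$, and its length is $\ell(W)-\ell(W\cap\{y=0\})$.

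In the next lemma, (b) is known for reduced schemes (compare \cite{Cou}), and (c) is the usual vector bundle form of a result of Ellia and Peskine \cite{EP}.

\begin{Lem}\label{relations}
Let $\rho$ be a relation of any degree $d\ge0$, with scheme $W$.
\begin{itemize}
\item[(a)] We have $\ell(W)\ge d+2$. If $\ell(W)\le2d+1$, then $W$ lies on a line.
\item[(b)] If $\ell(W)\le3d+1$, then $W$ lies in a plane or meets a line in length at least $d+2$.
\item[(c)] If $W$ lies in a plane and $4\ell(W)<(d+3)^2$, then $W$ lies on a plane curve of some degree $b<(d+3)/2$ with $b(d+3-b)\le\ell(W)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) A scheme of length at most $d+1$ imposes independent conditions in degree $d$. A scheme of length at most $2d+1$ which fails to do so meets a line in length at least $d+2$ \cite[Lemma 34]{BGI}. If $y$ vanishes on this line, then $y\rho$ has length at most $d-1$, so $y\rho=0$.

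(b) We use induction on $d$; the cases $d\le1$ are clear. Suppose that neither conclusion holds, and replace $\PP^n$ by the linear space spanned by $W$. Then $n\ge3$, and $y\rho\ne0$ for every nonzero linear form $y$.

Take $y$ vanishing on a subscheme of $W$ of length $3$. By induction and (a), the scheme of $y\rho$ meets a line in length at least $d+1$, or lies in a plane and has length at least $2d$. In the second case take $y'$ vanishing on that plane. Then $y'\rho$ has length at most $d+1$, so its scheme is collinear of length $d+1$. In both cases we have a line $L$ with $\ell(W\cap L)=d+1$.

The module $M=\cI_L\rho$ has length at most $2d$. Choose $y_*\ne0$ vanishing on a subscheme of $W$ of length $d+2$ containing $W\cap L$. Then $y_*\rho\in M$ has length at most $2d-1$. By (a) its scheme lies on a line $L'$ and has length at least $d+1$. Hence $\ell(y'M)\le d-1$ for each linear form $y'$ vanishing on $L'$. Applying (a) in degree $d-2$ gives $\cI_{L'}\cI_L\rho=0$. There are three cases.

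If $L\cap L'=\emptyset$, then $W\subset L\sqcup L'$ has length at most $d+1$ on each line, so it carries no relation. If $L\cap L'$ is a point, take $y\ne0$ vanishing on both lines. Then $y\rho$ is killed by $\cI_L+\cI_{L'}$, so it has length one, contrary to (a). If $L=L'$, then $y\mapsto y\rho$ embeds the $(n-1)$-dimensional space $H^0(\cI_L(1))$ in the one-dimensional space of relations of degree $d-1$ on $W\cap L$. This is also impossible.

(c) Work in the plane. By Serre duality $\rho$ gives an extension
\[0\to\cO(-d-3)\to G\to\cI_W\to0,\]
and $G$ is locally free because $\rho$ is non-degenerate on $W$. Since $c_1(G)^2>4c_2(G)$, Bogomolov's inequality gives a saturated subsheaf $\cO(-b)\subset G$ with $2b<d+3$. It maps nontrivially to $\cI_W$, which gives the curve. Finally $0\le c_2(G(b))=\ell(W)-b(d+3-b)$.
\end{proof}

Let $H$ be the closure of the set of reduced schemes in $\mathrm{Hilb}_k(\PP^n)$, with its reduced structure. Good schemes are smoothable and are smooth points of the Hilbert scheme (see \cite{KMR} and \cite[Section 2]{CN}). For Gorenstein $Z$, the tangent space $\Hom(\cI_Z/\cI_Z^2,\cO_Z)$ has dimension $\ell(\cI_Z/\cI_Z^2)$. Therefore
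\begin{equation}\label{square}
\ell(\cO/\cI_Z^2)=(n+1)\,\ell(Z)\quad\text{for every good }Z.
\end{equation}
Let $B$ be the total space of the rank $k$ vector bundle on $H$ whose points are the pairs $(Z,\omega)$, with $\omega$ a weight of degree $d$ on $Z$. It is irreducible of dimension $(n+1)k$, and $\tau\colon B\to\sigma_k$ is a dominant morphism. For $2k\le d+1$ no scheme of length $k$ is special, and the following is then contained in \cite[Theorem D]{CLPS}.

\begin{Prop}\label{unique}
Let $(Z,\omega)\in B$ with $\omega$ non-degenerate.
\begin{itemize}
\item[(a)] The image of $d\tau$ at $(Z,\omega)$ annihilates $H^0(\cI_Z^2(d))$. If $Z$ is not special, $d\tau$ is injective there.
\item[(b)] If $(Z',\omega')\in B$ is a different point with $\omega'$ non-degenerate and $\tau(\omega')=\tau(\omega)$, then $Z$ or $Z'$ is special.
\end{itemize}
\end{Prop}

\begin{proof}
Work in a chart $\Spec A$ containing the schemes. In (b), put $Q=\cO_Z\times\cO_{Z'}$ and $\rho=(\omega,-\omega')$. In (a), take a nonzero tangent vector $(Z_\epsilon,\omega_\epsilon)$, put $Z'=Z$ and $Q=\cO_{Z_\epsilon}$, and let $\rho$ be the coefficient of $\epsilon$ in $\omega_\epsilon$. In both cases $Q$ is an $A$-algebra of dimension $2k$, it is killed by $I_ZI_{Z'}$, and the form $\rho(ab)$ on it is non-degenerate. In (a) the image of the tangent vector is $\rho|_{T_d}$, which proves the first assertion.

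The pullback of $\rho$ to $A$ is nonzero. Indeed a non-degenerate weight, as a functional on $A$, determines its scheme, and this also holds over $\CC[\epsilon]$. Suppose now that $\rho|_{T_d}=0$. The pullback is then a relation, and we let $W$ be its scheme.

Let $Q'$ be the image of $A$ in $Q$ and put $N=Q'\cap Q'^\perp$. Then $\cO_W=Q'/N$ and $\dim Q'\le2k-\dim N$. If a closed subscheme $C$ contains $W$, then $N$ contains $I_CQ'$, which surjects onto $I_C\cO_Z$. So $\dim N\ge k-\ell(Z\cap C)$, and
\begin{equation}\label{link}
\ell(W)\le2\,\ell(Z\cap C)\le3d+1\quad\text{for every }C\supset W.
\end{equation}

Apply Lemma \ref{relations}(b). If $\ell(W\cap L)\ge d+2$ for a line $L$, then $I_ZI_{Z'}\subset I_W$ gives $\ell(Z\cap L)+\ell(Z'\cap L)\ge d+2$, so $Z$ or $Z'$ is special. Otherwise $W$ lies in a plane.

If $\ell(W)<3d$ or $d\ge6$, then Lemma \ref{relations}(c) applies. The degree $b$ is at most $3$, since $b\ge4$ would give $d\ge6$ and $\ell(W)\ge4(d-1)>3d+1$. So $Z$ is special by \eqref{link}. If $\ell(W)\ge3d$ and $d\le5$, then \eqref{link} applied to the plane shows that $k=\lceil3d/2\rceil\le8$ and that $Z$ lies in this plane. Hence $Z$ lies on a plane cubic and is special.
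\end{proof}

We use the basic properties of Castelnuovo--Mumford regularity as in \cite[Section 1.8]{Laz}.

\begin{Lem}\label{reg}
Let $L$ be a line and $\cJ\subset\cI_L$ an ideal sheaf with $\ell(\cI_L/\cJ)=w<\infty$. Then $\cJ$ is $(w+1)$-regular and $\cI_L\cJ$ is $(w+2)$-regular.
\end{Lem}

\begin{proof}
The sheaf $\cI_L$ is $1$-regular. In a chart containing the support of $\cI_L/\cJ$, the images of $H^0(\cI_L(j))$ in $\cI_L/\cJ$, for $j=0,1,\dots$, increase strictly until they fill it. Hence $H^1(\cJ(w))=0$, and the first claim follows. The Koszul resolution of $\cI_L$, tensored with $\cJ$, is a complex which surjects onto $\cI_L\cJ$ and is exact off $L$. Its $i$-th term is $(w+2+i)$-regular. As its homology has no cohomology in degrees at least $2$, the usual chase (see \cite[Lemma 1.6]{GLP}) gives the second claim.
\end{proof}

\subsection{Outline for the proof of the main theorem}

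Let $\cP$ be the set of forms $f$ for which there are a line $L$ and an ideal sheaf $\cJ\subset\cI_L$ with
\begin{equation}\label{defP}
f\big(H^0(\cI_L\cJ(d))\big)=0\quad\text{and}\quad\ell(\cI_L/\cJ)\le k-d-2.
\end{equation}
It is empty for $k\le d+1$. For $k=d+2$ it consists of the forms $g(x_0,x_1)+\sum_{j\ge2}x_jh_j(x_0,x_1)$, up to a change of coordinates. We treat the forms inside and outside $\cP$ separately.

\begin{proof}[Proof of Theorem \ref{main}]
Under our assumptions $(n+1)k<\binom{n+d}{d}$, so \eqref{trivial} holds. In Subsection \ref{sect_special} we show that $\cD\subset\Sing(\sigma_k)$, which gives the first inclusion.

For the second, let $f\in\sigma_k\setminus(\sigma_{k-1}\cup\cD\cup\cH)$. Suppose $f=\tau(\omega)$ for a weight on a scheme $Z$ of length at most $k$. The scheme of $\omega$ is good because $f\notin\cH$. It is therefore smoothable, and has length $k$ because $f\notin\sigma_{k-1}$. So it equals $Z$, which is not special because $f\notin\cD$. This proves that
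\begin{equation}\label{star}
\text{$f$ has no apolar scheme of length $<k$ and no special one of length $k$.}
\end{equation}
If $f\notin\cP$, then Theorem \ref{tame} identifies a neighborhood of $f$ in $\sigma_k$ with a neighborhood of a point $(Z,\omega)$ in $B$. Since $Z$ is good, this point is smooth. If $f\in\cP$, then $f$ is a smooth point by Theorem \ref{wild}.
\end{proof}

\subsection{Special schemes: the singular points}\label{sect_special}

Let $H^\circ\subset H$ be the open set of good schemes.

\begin{Lem}\label{codim}
The special schemes in $H^\circ$ lie in a closed subset of codimension at least $2$.
\end{Lem}

\begin{proof}
They lie in the closed set $\Sigma$ of schemes meeting a line in length at least $3$ or a plane in length at least $d+1$. Among reduced schemes these conditions, when they can be met, have codimensions $n-1$ and $(n-2)(d-2)$. Both numbers are at least $2$ unless $d=n=3$, in which case $k\le3$ and the second condition is empty. No subscheme of a twisted cubic belongs to $\Sigma$. It therefore suffices to show that the non-reduced locus of $H^\circ$ is irreducible. We show that each of its members deforms to a double point together with $k-2$ reduced points. This does not depend on the embedding.

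Embed a non-reduced component at the origin of $\mathbb A^3$, with maximal ideal $\mathfrak m=(z_1,z_2,z_3)$. By \cite{BE} it is defined by the submaximal Pfaffians of a skew matrix $\Psi$ of odd size with entries in $\mathfrak m$, and perturbing $\Psi$ gives a flat deformation. After a constant change of basis we have $\Psi_{12}\in\mathfrak m^2$. For size $3$ this holds because the component is non-reduced. For size at least $5$, choose the second basis vector orthogonal to the first for the three skew forms in the linear part of $\Psi$.

Now add $tz_1$ to $\Psi_{13}$ and $tz_2$ to $\Psi_{23}$, keeping the matrix skew. Also add $t$ times an invertible constant skew matrix to the block with indices at least $4$. For general $t$, the ideal at the origin is generated by the three entries of a Schur complement, whose linear parts span a space of dimension exactly $2$. So this component is curvilinear and non-reduced, and it deforms to one double point and reduced points. The other components are good, hence smoothable.
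\end{proof}

\begin{Thm}[Special locus]\label{singular}
We have $\dim\sigma_k=(n+1)k$ and $\cD\subset\Sing(\sigma_k)$.
\end{Thm}

\begin{proof}
Let $B^\circ\subset B$ be the smooth open set where $Z$ is good and $\omega$ is non-degenerate. By Proposition \ref{unique} and Lemma \ref{codim}, $\tau$ is an injective immersion on the complement of a closed subset of codimension at least $2$ in $B^\circ$. This gives the dimension.

Let $B'\subset B^\circ$ be the preimage of the smooth locus of $\sigma_k$. The Jacobian determinant of $\tau$ on $B'$ vanishes on no divisor, so it vanishes nowhere. Thus $\tau|_{B'}$ is \'etale. Being injective on a dense open set, it is injective.

Let $Z$ be good of length $k$, and let $C$ be a curve of degree $b$ as in \eqref{special}.

Case (i) $b\le2$. Let $R$ be a local ring of $C$ and $\mathfrak a\subset R$ the ideal of $Z\cap C$. As $R$ has multiplicity at most $2$, we can write $\mathfrak a=(u,v)$ with $u$ a nonzerodivisor. Multiplication by $v$ maps $\mathfrak a/uR$ onto $\mathfrak a^2/u\mathfrak a$. Hence
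\[\ell(R/\mathfrak a^2)\ge\ell(R/u\mathfrak a)-\ell(\mathfrak a/uR)=2\,\ell(R/\mathfrak a).\]
So the scheme defined by $\cI_Z^2$ meets $C$ in length at least $b(d+3-b)>h^0(\cO_C(d))$, and it imposes dependent conditions in degree $d$. By \eqref{square} and Proposition \ref{unique}(a), $d\tau$ has rank less than $(n+1)k$ at $(Z,\omega)$ for every non-degenerate $\omega$. Thus $\tau(\omega)$ is a singular point. Such points are dense in $\langle Z\rangle$, so $\langle Z\rangle\subset\Sing(\sigma_k)$.

Case (ii) $b=3$. Here $k=\lceil3d/2\rceil$ and $Z\subset C$. We show that $\langle C\rangle\subset\Sing(\sigma_k)$. The spans of all plane cubics have dimension $3d$, so by continuity we may assume that $C$ is smooth. Since curves are not secant defective, a general $f\in\langle C\rangle$ is a combination, with nonzero coefficients, of $k$ distinct points of $v_d(C)$. This expression is not unique. Otherwise $\PP^{3d-1}$ would be birational to a projective bundle over $\mathrm{Sym}^kC$, which dominates the elliptic curve $\mathrm{Pic}^kC$. As $\tau|_{B'}$ is injective, $f$ is a singular point.
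\end{proof}

\subsection{Limits of decompositions: forms outside $\cP$}

Let $R=\CC[[t]]$ and $K=\CC((t))$. For a finite flat family $\mathcal Z\subset\PP^n_R$, a weight on the generic fiber $\mathcal Z_K$ is \defi{integral} if it maps $H^0(\cO_{\mathcal Z}(d))$ to $R$. The next result describes the limits of decompositions whose weights have poles. Conditions of this kind for limit ideals supported on a line appear in \cite{Man,JM}. The proof uses elementary modifications in the manner of Langton \cite{Lan}.

\begin{Prop}\label{poles}
Let $\mathcal Z\subset\PP^n_R$ be finite and flat of any degree $k\le2d+1$. Let $\omega$ be a weight on $\mathcal Z_K$ which is not integral, and suppose that $f_t=\tau(\omega)$ lies in $S^dV\otimes R$. Then $f_0$ satisfies \eqref{defP} for some $L$ and $\cJ$.
\end{Prop}

\begin{proof}
Put $\cL=\cO(-d-n-1)$ on $\PP^n_R$ and $\cL_0=\cL/t\cL$. For a coherent sheaf $\mathcal M$ with support of dimension at most one, put $D(\mathcal M)=\mathcal Ext^n(\mathcal M,\cL)$. The lower $\mathcal Ext$ sheaves vanish. So $D$ is left exact and $\Ext^n(\mathcal M,\cL)=H^0(D(\mathcal M))$. Moreover $D$ kills sheaves of finite length, and $D(\cO_L)=\cO_L(-d-2)$ for a line $L$ in the special fiber. By duality, $\Ext^n(\cO_{\mathcal Z},\cL)$ is the module of integral weights, and $\tau$ is its natural map to $H^n(\cL)=S^dV\otimes R$.

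By a \emph{model of $t^i\omega$} we mean a closed subscheme $Y\subset\PP^n_R$ and a class $\eta\in\Ext^n(\cO_Y,\cL)$ such that
\begin{itemize}
\item $Y_K\subset\mathcal Z_K$, and $\eta$ induces $t^i\omega$ on $\mathcal Z_K$;
\item the ideal $\cJ$ of the special fiber $Y_0\subset\PP^n$ has finite colength either in $\cO$ or in $\cI_L$ for a line $L$.
\end{itemize}
For large $i$ there is a model with $Y=\mathcal Z$. By left exactness of $D$, we may replace $Y$ in any model by the subscheme defined by the annihilator of $\eta$. We always do so. Then $\eta$ embeds $\cO_Y$ in $D(\cO_Y)$.

\emph{Step 1: the special fiber of a model.} Put $E=\cI_Y/t\cI_Y$. There is an exact sequence
\[0\to\cT\to E\to\cJ\to0,\qquad\cT=\ker(t\colon\cO_Y\to\cO_Y),\]
and $\eta$ embeds $\cT$ in $D(\cO_{Y_0})$. If $Y_0$ is finite, then $\cT=0$. In this case $Y$ is flat, so $Y\subset\mathcal Z$.

Otherwise let $w=\ell(\cI_L/\cJ)$. Then $\cT\subset\cO_L(-d-2)$. Since $\cI_Y$ is flat over $R$, for $j\gg0$ we get
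\begin{equation}\label{wbound}
k\ge\ell(Y_K)=\chi(\cO_{Y_0}(j))-\chi(\cT(j))\ge w+d+2.
\end{equation}
Hence $w\le d-1$, and Lemma \ref{reg} gives $H^1(\cJ(d))=H^1(\cI_L\cJ(d))=0$. At the generic point of $L$ the ideal $\cI_Y$ has height $n$. So $E|_L$ has rank at least $n$, whereas $\cJ|_L$ has rank $n-1$. Thus $\cT\to E|_L$ is generically nonzero, and so injective. It follows that $\cI_LE\cong\cI_L\cJ$, and that $H^1(E(d))$ injects into $H^1(E|_L(d))$.

In both cases, flatness of $\cI_Y$ and Serre duality give $\Ext^j(\cI_Y,\cL_0)=H^{n-j}(E(d))^\vee$. We obtain an exact sequence
\begin{equation}\label{les}
H^1(E(d))^\vee\to\Ext^n(\cO_Y,\cL_0)\to S^dV\to H^0(E(d))^\vee.
\end{equation}
The reduction $\bar\eta\in\Ext^n(\cO_Y,\cL_0)$ maps to the value of $t^if_t$ at $t=0$.

\emph{Step 2: lowering $i$.} Suppose $i\ge1$. Then $\bar\eta$ comes from some $\xi\in H^1(E(d))^\vee$. If $\xi=0$, then $\eta$ is divisible by $t$ and we have a model of $t^{i-1}\omega$. Suppose $\xi\ne0$. We claim that $\xi$ is induced by a map $u\colon E\to\cO_L(-d-2)$ whose kernel maps onto an ideal of finite colength in $\cI_L$.

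If $Y_0$ is finite, then $\xi$ is a relation on $Y_0$. By Lemma \ref{relations}(a) it lives on $Y_0\cap L$ for a line $L$. Serre duality on $L$ gives $u$, and $\ker u=\cJ\cap\cI_L$. If $Y_0$ contains a line $L$, then $\xi$ factors through $H^1(E|_L(d))$ by Step 1, and Serre duality again gives $u$. Here $u|_{\cT}\ne0$ because $H^1(\cJ(d))=0$. So $E/(\cT+\ker u)$ has finite length, which proves the claim.

Let $\cI_{Y'}\subset\cI_Y$ be the preimage of $\ker u$. Then $Y'_K=Y_K$, and $\xi$ pulls back to zero in the sequence \eqref{les} for $Y'$. The image of $\eta$ in $\Ext^n(\cO_{Y'},\cL)$ is therefore divisible by $t$. This gives a model of $t^{i-1}\omega$.

\emph{Step 3: conclusion.} By induction there is a model of $\omega$. Its special fiber is not finite, since otherwise $Y\subset\mathcal Z$ and $\omega$ would be integral. By \eqref{les}, $f_0$ kills the image of $H^0(E(d))$ in $T_d$, and this image contains $H^0(\cI_L\cJ(d))$. Together with \eqref{wbound}, this is \eqref{defP}.
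\end{proof}

\begin{Thm}[Forms outside $\cP$]\label{tame}
If $f\in\sigma_k\setminus\cP$ satisfies \eqref{star}, then $\tau\colon B\to\sigma_k$ is an isomorphism over a neighborhood of $f$.
\end{Thm}

\begin{proof}
Complete $B$ to a projective bundle over $H$, and take the closure of the graph of $\tau$ in the product with $S^dV$. The image of its boundary in $S^dV$ is closed. Each boundary point is the limit of an arc in $B$ with non-integral weight, so this image lies in $\cP$ by Proposition \ref{poles}. Hence $\tau$ is proper and surjective over a neighborhood of $f$.

By \eqref{star}, every point of $\tau^{-1}(f)$ has non-degenerate weight and non-special scheme. By Proposition \ref{unique} the fiber is a single reduced point. So $\tau$ is a closed embedding over a smaller neighborhood of $f$, and it is an isomorphism there because $\sigma_k$ is reduced.
\end{proof}

\subsection{Forms along a line: the locus $\cP$}

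\begin{Thm}[Forms in $\cP$]\label{wild}
The variety $\sigma_k$ is smooth at every $f\in\sigma_k\cap\cP$ outside $\sigma_{k-1}\cup\cD\cup\cH$.
\end{Thm}

Fix such a form $f$ for the rest of this subsection, and recall that it satisfies \eqref{star}. Choose $L$ and $\cJ$ as in \eqref{defP} with $w=\ell(\cI_L/\cJ)$ minimal. Put
\[r=\lceil d/2\rceil,\qquad s=\lfloor d/2\rfloor,\qquad\cT=\cO_L(-d-2).\]
The bound $2k\le3d+1$ gives $w\le r-2$. So $\cI_L\cJ$ is $r$-regular by Lemma \ref{reg}.

Choose a chart $\Spec A$, $A=\CC[z,y_2,\dots,y_n]$, which contains the support of $\cI_L/\cJ$ and in which $L$ has ideal $I=(y_2,\dots,y_n)$. Let $J\subset I$ correspond to $\cJ$, and write
\[A=A_0\oplus A_1\oplus I^2,\qquad A_0=\CC[z],\quad A_1=\textstyle\bigoplus_jA_0y_j.\]
Since $H^1(\cI_L\cJ(d))=0$, the form $f$ induces a functional on the finite-dimensional space $I^2/IJ$. Pull it back to $I^2$ and extend it by zero on $A_0\oplus A_1$, to get a functional $\omega$ on $A$. By minimality of $w$, the form $\omega(ab)$ on $I/J$ is non-degenerate. Let $\mu\in A_0$ be the characteristic polynomial of $z$ on $I/J$. Then $\deg\mu=w$, $\mu I\subset J$ and $\mu\omega=0$.

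For $u\in\CC(z)$, let $\Res_u$ be the functional sending $a\in A$ to the sum of the residues of $u\,a(z,0)\,dz$ on the affine line. It is zero exactly when $u\in A_0$. If $a\in J$, then $a\omega$ kills $I+(\mu)$. So $a\omega=\Res_u$ for some $u\in\mu^{-1}A_0$, unique modulo $A_0$. We set
\begin{equation}\label{defM}
M=\{(a,u)\in J\oplus\mu^{-1}A_0\mid a\omega=\Res_u\}.
\end{equation}
This is an $A$-module, with $I$ acting by zero on the second entry.

\begin{Lem}\label{approx}
We have $k=d+2+w$. The set $I_*=\{a-\mu^3u\mid(a,u)\in M\}$ is the ideal of a good scheme of length $4w$.
\end{Lem}

\begin{proof}
Let $\pi\in A_0$ be a nonzero multiple of $\mu^2$, and let $\rho$ be a non-degenerate weight on $\Spec A/(I,\pi)$. We claim that the annihilator of $\omega+\rho$ is
\begin{equation}\label{ann}
\{a+c\mid a\in J,\ c\in(\pi/\mu)A_0,\ a\omega+c\rho=0\}.
\end{equation}
Suppose $a+c$ annihilates it, with $a\in I$ and $c\in A_0$. Multiplying by $\mu$ gives $\mu c\rho=0$, so $c\in(\pi/\mu)A_0$ and $c\omega=0$. Then $a\omega=-c\rho$ kills $I$, so $a\in J$. The other inclusion is clear. For each $a\in J$ there is a suitable $c$, unique modulo $\pi$. Thus \eqref{ann} defines a Gorenstein scheme of length $w+\deg\pi$, and it is contained in $J+(\mu)$.

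First take $\deg\pi=d+2$, which is possible as $2w\le d+2$, and $\rho=\Res_{1/\pi}$. Then $\rho$ kills $T_d$. The functional $f-\omega$ on $T_d$ kills $I^2\cap T_d$, so there are $q_0,q_2,\dots,q_n\in A_0$ with
\[f(a)=\omega(a)+\rho(q_0a)+\textstyle\sum_j\rho(q_j\,\partial a/\partial y_j)\qquad(a\in T_d).\]
Hence $f$ is the limit, as $t\to0$, of the forms
\[f_t(a)=\big(\omega+(t^{-1}+q_0)\rho\big)\big(a(z,y_2+tq_2,\dots,y_n+tq_n)\big).\]
For small $t\ne0$, the scheme $Z_t$ of $\omega+(t^{-1}+q_0)\rho$ has length $d+2+w\le k$, and $f_t$ is apolar to an isomorphic scheme. Since $f_t$ lies outside the closed set $\sigma_{k-1}\cup\cH$, the scheme $Z_t$ is good and has length $k$.

Next take $\pi=\mu^3$ and $\rho=\Res_{1/\pi}$. Then \eqref{ann} is $I_*$, of colength $4w$. We have $\mu^3\in I_*$ and $I_*+(\mu^2)=J+(\mu^2)$. So $V(I_*)$ and $V(J)$ have the same tangent space at each point $x\in V(I_*)$. If its dimension were at least $4$, then $I/J$ would have length at least $3$ at $x$, and $\mu$ would lie in $\mathfrak m_x^2$. Then $Z_t\supset V(J,\mu)$ would not be good.
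\end{proof}

We now construct a sheaf which takes the place of the ideal of an apolar scheme. The form $f$ induces a functional on $H^0(\cJ|_L(d))$, where $\cJ|_L=\cJ/\cI_L\cJ$. By Serre duality on $L$, it is the connecting map to $H^1(\cT(d))=\CC$ of an extension of $\cO_L$-modules
\[0\to\cT\to P\to\cJ|_L\to0.\]
Let $E$ be the fiber product of $P$ and $\cJ$ over $\cJ|_L$. We have exact sequences
\begin{equation}\label{seqE}
0\to\cT\to E\xrightarrow{\ \iota\ }\cJ\to0,\qquad0\to\cI_L\cJ\to E\to P\to0,
\end{equation}
and $f$ kills $\iota H^0(E(d))$. By Lemma \ref{approx}, $E$ has the Hilbert polynomial of the ideal of $k$ points. Local sections of $E$ satisfy
\begin{equation}\label{comm}
\iota(a)\,b=\iota(b)\,a,
\end{equation}
because both sides have the same image in $\cJ$ and map to zero in $P$.

On our chart, $E$ is isomorphic to the module $M$ of \eqref{defM}. Indeed, an extension of the $A_0$-module $J/IJ$ by $A_0$ is classified by a functional on the torsion submodule $(J\cap I^2)/IJ$, and there $f$ and $\omega$ agree.

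\begin{Lem}\label{Ereg}
The sheaf $E$ is $r$-regular.
\end{Lem}

\begin{proof}
By \eqref{seqE} it is enough to show that $H^1(P(r-1))=0$. Suppose not. Then there is a surjection $P\to\cO_L(-e)$ with $e\ge r+1$. It is nonzero on $\cT$, because $\cJ(w+1)$ is globally generated. So the kernel of $E\to\cO_L(-e)$ is identified with an ideal $\cJ'$ such that
\[\cI_L\cJ\subset\cJ'\subset\cJ,\qquad f\big(H^0(\cJ'(d))\big)=0,\qquad\cJ/\cJ'\cong\cO_\Gamma,\]
where $\Gamma\subset L$ is a divisor of degree $c\le s+1$. Take $\cJ'\subset\cJ$ maximal with these properties, and put $Y=V(\cJ')$.

Since $w+c\le d-1$, Lemma \ref{reg} shows that $f$ descends to a functional $\psi$ on $H^0(\cO_Y(d))$. It kills no nonzero submodule of $\cI_L/\cJ'$. Indeed, such a submodule would lie in $\cJ/\cJ'$ by minimality of $w$, against the maximality of $\cJ'$. So the dual of $\cI_L/\cJ'$ is cyclic, and its annihilator $(\cJ':\cI_L)$ has colength $w+c$. The $\cO_L$-module
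\[\mathcal N=(\cJ':\cI_L)/\cJ'\subset\cO_Y\]
therefore has $\chi(\mathcal N(j))=j+1$. Its torsion is its intersection with $\cI_L/\cJ'$, which is $\cJ/\cJ'$ by minimality of $w$.

Consider the sections $m\in H^0(\mathcal N(s+1))$ with
\[\psi\big(m\cdot H^0(\cO_L(r-1))\big)=0.\]
They form a space of dimension at least $s+2-r$. As $\psi$ is non-degenerate on $\cO_\Gamma$, the torsion sections among them form a space of dimension $\max(0,c-r)\le s+1-r$. So there is a solution $m$ which is not torsion. It generates an ideal $\cO_L(-s-1)\subset\cO_Y$, which defines a scheme $Z$ apolar to $f$ with
\[\ell(Z)=w+c+s+1\le w+2s+2,\qquad\ell(Z\cap L)=s+1.\]
If $d$ is odd, then $\ell(Z)<k$. If $d$ is even, then $\ell(Z)\le k$ and $Z$ is special. Both contradict \eqref{star}.
\end{proof}

The next statement replaces the formula for the conormal space in terms of products in the apolar ideal, which is the main tool of \cite{Han}.

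\begin{Prop}\label{conormal}
The conormal space of $\sigma_k$ at $f$ contains the image of $\iota\otimes\iota\colon H^0(E\otimes E(d))\to T_d$.
\end{Prop}

\begin{proof}
\emph{Step 1: the middle catalecticant.} For $j\le d+1$, the map $\iota$ embeds $H^0(E(j))$ in $T_j$. We claim that the kernel of the catalecticant $T_r\to T_s^\vee$ of $f$ is $H^0(E(r))$, which has codimension $k$ by Lemma \ref{Ereg}. One inclusion is clear. For the other, suppose $g\in T_r$ and $f(gT_s)=0$.

Since $s\ge r-1$, the connecting map $H^0(\cJ(s))\to H^1(\cT(s))=H^0(\cO_L(r))^\vee$ is onto. Pairing $g$ with $H^0(\cJ(s))$ thus gives $g|_L=0$. Next, $H^0(\cI_L(s))$ surjects onto $I/J$, so non-degeneracy gives $g\in H^0(\cJ(r))$. Finally, pairing with all of $T_s$ shows that $g$ maps to zero in $H^1(\cT(r))$. This proves the claim.

\emph{Step 2: $E$ deforms with $f$.} On a neighborhood $U$ of $f$ in $\sigma_k$, the catalecticant has constant rank $k$. Its kernels form a vector bundle $F_0\subset T_r\otimes\cO_U$. For $h\in U$ and $p\ge1$, let $F_p(h)$ be the kernel of the Koszul map
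\[\textstyle\bigwedge^pT_1\otimes F_0(h)\to\bigwedge^{p-1}T_1\otimes T_{r+1}.\]
Then $F_p(f)=H^0(E\otimes\Omega^p(r+p))$. This sheaf has no higher cohomology, since $E$ is $r$-regular and $\Omega^p(p+1)$ is $0$-regular.

A general $h\in U$ is apolar to a set $Z$ of $k$ points, and then $F_0(h)=H^0(\cI_Z(r))$ by dimension. Hence
\[\dim F_p(h)=h^0(\cI_Z\otimes\Omega^p(r+p))\ge\chi(\cI_Z\otimes\Omega^p(r+p))=\dim F_p(f).\]
By semicontinuity, $\dim F_p$ is constant after shrinking $U$. As $U$ is reduced, the $F_p$ are vector bundles. The natural maps $\bigwedge^pT_1\to\bigwedge^{p-1}T_1\otimes T_1$ give a complex on $\PP^n\times U$,
\[\cdots\to F_1\otimes\cO(-r-1)\to F_0\otimes\cO(-r),\]
with an augmentation to $\cO$. Over $f$ it is the Beilinson resolution of the $r$-regular sheaf $E$.

\emph{Step 3: tangent vectors.} Restrict this complex to a tangent vector $f+\epsilon f'$ of $U$. Being a resolution modulo $\epsilon$, it resolves a flat deformation $E_\epsilon$ of $E$, with a map $\iota_\epsilon\colon E_\epsilon\to\cO[\epsilon]$ extending $\iota$. The map $F_0\otimes T_s\to H^0(E_\epsilon(d))$ is onto, because the corresponding map for $E$ is onto. So $f+\epsilon f'$ kills $\iota_\epsilon H^0(E_\epsilon(d))$.

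For local sections $a,b$ of $E$, choose a lift $\tilde a$ to $E_\epsilon$, write $\iota_\epsilon(\tilde a)=\iota(a)+\epsilon a'$, and put
\[\beta(a\otimes b)=\iota(b)\,\tilde a-\epsilon\,a'b.\]
By \eqref{comm} this does not depend on the lift. It defines an $\cO$-linear map $\beta\colon E\otimes E\to E_\epsilon$ with $\iota_\epsilon\beta=\iota\otimes\iota$. Hence $f+\epsilon f'$ kills the image of $H^0(E\otimes E(d))$ in $T_d$, and so does $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
By Theorem \ref{singular} and Proposition \ref{conormal}, it is enough to show that the image of $H^0(E\otimes E(d))$ has codimension at most $(n+1)k$ in $T_d$.

Let $\Theta$ be the quotient of $S^2E$ by its largest subsheaf of finite length. As $S^2E$ is a direct summand of $E\otimes E$, the image in question is that of $H^0(\Theta(d))$. Put $\mathcal C=\cI_L/\cI_L^2=\cO_L(-1)^{n-1}$. Away from the support of $\cI_L/\cJ$, the sheaf $E$ is locally $\cT\oplus\cI_L$. There $S^2E$ has a filtration with quotients $\cT^{\otimes2}$, $\cT\otimes\mathcal C$ and $S^2\cI_L=\cI_L^2$. By saturation, $\Theta$ has a filtration with quotients
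\[\cT^{\otimes2}\otimes\mathcal A'_0,\qquad\cT\otimes\mathcal A'_1,\qquad\cJ^2.\]
Here $\mathcal A'_0$ and $\mathcal A'_1$ are coherent sheaves of rational sections of $\cO_L$ and $\mathcal C$, which agree with these bundles away from that support.

On the chart, \eqref{defM} identifies $\Theta$ with the span of the triples
\begin{equation}\label{triples}
(ab,\ u\bar b+v\bar a,\ uv)\in I^2\oplus\mu^{-1}A_1\oplus\mu^{-2}A_0,\qquad(a,u),(b,v)\in M,
\end{equation}
where $\bar a$ is the component of $a$ in $A_1$. The module $A'_1$ of sections of $\mathcal A'_1$ consists of the second entries of the elements with first entry zero. The module $A'_0$ consists of the third entries of the elements with first two entries zero.

Clearly $A'_0\subset\mu^{-2}A_0$. We also have $A'_1\subset A_1$. Indeed, suppose $\sum a_ib_i=0$. Differentiating by $y_j$ and multiplying $\omega$ by the result gives $\Res_q=0$ for
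\[q=\textstyle\sum_i\big(u_i\,\partial b_i/\partial y_j+v_i\,\partial a_i/\partial y_j\big)\big|_L.\]
So $q$, which is the coefficient of $y_j$ in the second entry, is a polynomial. After twisting by $\cO(d)$, the first two quotients of $\Theta$ therefore embed in $\cO_L(2w-d-4)$ and $\cO_L(-3)^{n-1}$, and have no sections.

Write $[F:G]=\dim F/(F\cap G)-\dim G/(F\cap G)$, and put
\[\delta=[I^2:J^2]+[A_1:A'_1]+[A_0:A'_0].\]
The codimension of the image of $H^0(\Theta(d))$ is at most
\begin{align*}
&h^0\big((\cO/\cJ^2)(d)\big)+h^1\big(\cT\otimes\mathcal A'_1(d)\big)+h^1\big(\cT^{\otimes2}\otimes\mathcal A'_0(d)\big)\\
&\qquad=(nd+1)+2(n-1)+(d+3)+\delta=(n+1)(d+2)+\delta.
\end{align*}

It remains to compute $\delta$. Consider the injective map
\[\Phi\colon I^2\oplus\mu^{-1}A_1\oplus\mu^{-2}A_0\to A,\qquad(g_2,g_1,g_0)\mapsto g_2-\mu^3g_1+\mu^6g_0.\]
Modulo $\mu^2I^2$, it sends the triple \eqref{triples} to $(a-\mu^3u)(b-\mu^3v)$. Both $\Phi(\Theta)$ and $I_*^2$ contain $\mu^2I^2$, because $(\mu a,0)\in M$ for all $a\in I$. Hence $\Phi(\Theta)=I_*^2$, and
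\[\dim A/I_*^2=[I^2:J^2]+[A_1:\mu^3A'_1]+[A_0:\mu^6A'_0]=\delta+3(n+1)w.\]
By Lemma \ref{approx} and \eqref{square}, the left side is $4(n+1)w$. So $\delta=(n+1)w$, and the codimension is at most $(n+1)(d+2+w)=(n+1)k$.
\end{proof}

\subsection{Explicit cases and the range of $k$}

Every form in $\cD$ has a smoothable apolar scheme of length $k$. So Theorem \ref{main} has the following consequence.

\begin{Coro}[Wild forms]
Let $(k,d,n)$ be as in Theorem \ref{main}, with $n=3$ or $k\le5$. Then every wild form of border rank $k$ is a smooth point of $\sigma_k$.
\end{Coro}

For example, the wild cubic of \cite{BB} is a smooth point of $\sigma_5(v_3(\PP^4))$.

\begin{Coro}[$k\le5$]\label{small}
Let $n\ge3$, $d\ge3$, $3\le k\le5$ and $(k,d,n)\ne(5,3,3)$. Then $\Sing(\sigma_k)$ is given by the first six rows of Figure \ref{table}, and equals $\sigma_{k-1}$ for the triples not listed in those rows.
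\end{Coro}

\begin{proof}
The case $(4,3,3)$ is in \cite{FH}, and Theorem \ref{main} applies to the others. Put $m_b=\lceil b(d+3-b)/2\rceil$. Then $\cD_b$ is empty for $k<m_b$, and is dense in $\Lambda_b$ for $k=m_b$.

For $k=m_b+1$ it is dense in $J(\Lambda_b,X)$. Indeed, it contains the general point of this join. Conversely, if $Z$ and $C$ satisfy \eqref{special}, then $\cI_C\cO_Z$ has length at most one. As $C$ is a complete intersection, a quotient of $\cI_C$ of length one is a point of the blow-up of $\PP^n$ along $C$. So $\langle Z\cup C\rangle$ is contained in a limit of spans $\langle\{x\}\cup C\rangle$ with $x\notin C$.

For odd $d$ we have $\Lambda_1\subset\sigma_{m_1-1}$, so $\cD_1\subset\sigma_{k-1}$ when $k\le m_1+1$. The only cases with $k>m_b+1$ are $b=1$, $k=5$ and $d=3,4$. For $(k,d)=(5,3)$ we have $\cD_1\cup\cD_3\subset\cD_2$, since every planar scheme of length $4$ lies on a conic. The list follows.
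\end{proof}

\begin{Coro}[$k=6$]\label{six}
For $n\ge3$ and $d\ge4$, we have $\Sing(\sigma_6)=\sigma_5\cup\cD\cup\cH$.
\end{Coro}

\begin{proof}
We must show that $\cH\subset\Sing(\sigma_6)$ for $n\ge4$. Up to isomorphism, the only Gorenstein scheme of length at most $6$ which is not good is the local scheme $Z$ with Hilbert function $(1,4,1)$. The Gorenstein locus of $H$ is singular for $k=6$ and $n\ge4$ (see \cite{CN} and the introduction of \cite{CLPS}), so $H$ is singular at $Z$. Proper subschemes of $Z$ have square-zero maximal ideal. Thus $Z$ meets lines in length at most $2$ and planes in length at most $3$, and it is not special. By Proposition \ref{unique}(a), the tangent space of $\sigma_6$ at a general point of $\langle Z\rangle$ has dimension greater than $6(n+1)$.
\end{proof}

\begin{Remk}\label{sharp}
For even $d\ge4$, the bound on $k$ in Theorem \ref{main} cannot be raised. Let $n=3$ and $k=3d/2+1$, let $C$ be a twisted cubic, and take a general $f\in\langle C\rangle$. We may view $f$ as a general binary form of degree $3d$. Its middle catalecticant has rank $k$ and kernel $H^0(\cI_C(d/2))$. So $f\notin\sigma_{k-1}$, and every apolar scheme of length $k$ lies on $C$. In particular $f\notin\cD$.

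On the other hand, $f$ has a pencil of decompositions of length $k$, whose points sweep out $C$. So the tangent space of $\sigma_k$ at $f$ contains the tangent spaces of $X$ along $C$, which span $H^0(\cI_C^2(d))^\perp$. The sheaf $\cI_C^2$ is $4$-regular and $\cI_C/\cI_C^2=\cO_{\PP^1}(-5)^2$, so this span has dimension $9d-7>4k$. Hence $f$ is a singular point outside $\sigma_{k-1}\cup\cD$.
\end{Remk}

\end{document}
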